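# Absolute continuity and the Hardy algebra functional calculus on Λ-polyballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu constructed an $F^\infty$-functional calculus for the completely non-coisometric tuples in a regular Λ-polyball. We give necessary and sufficient conditions for a weak-\* continuous calculus to exist. They hold for any number of rows, any row lengths, any twist, and every completely contractive representation of the polyball algebra. We also locate the obstruction exactly, which gives a sharp criterion that is checked one row at a time. All of Popescu's conclusions, including strong continuity and strong radial limits, are obtained under a strictly weaker hypothesis. For rows of length one we characterize the tuples for which all these conclusions hold. As a by-product we answer a question of Clouâtre and Timko.

## 1. Introduction

### Setting

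Fix $k,n_1,\dots,n_k\ge1$ and unimodular constants $\lambda_{ij}(s,t)=\overline{\lambda_{ji}(t,s)}$ for $i\ne j$. Put $[k]=\{1,\dots,k\}$ and $\mathbb W=\mathbb F_{n_1}^+\times\dots\times\mathbb F_{n_k}^+$. Popescu's standard tuple $S=(S_{i,s})$ on $\ell^2(\mathbb W)$ consists of *doubly Λ-commuting row isometries*:
$$S_{i,s}^*S_{i,t}=\delta_{st}I,\qquad S_{i,s}S_{j,t}=\lambda_{ij}(s,t)S_{j,t}S_{i,s},\qquad S_{i,s}^*S_{j,t}=\overline{\lambda_{ij}(s,t)}S_{j,t}S_{i,s}^*\quad(i\ne j).$$
Write $S_\alpha=S_{1,\alpha_1}\cdots S_{k,\alpha_k}$ and let $\Omega$ be the vacuum vector. The vectors $S_\alpha\Omega$ form an orthonormal basis.

Let $\mathcal A$, $F^\infty$ and $\mathcal C$ be the unital norm closed algebra, weak-\* closed algebra and C\*-algebra generated by $S$. Each $f\in F^\infty$ has a Fourier series $\sum c_\alpha S_\alpha$. We write
$$f(0)=\langle f\Omega,\Omega\rangle,\qquad \|f\|_2=\|f\Omega\|,\qquad f_r=\sum r^{|\alpha|}c_\alpha S_\alpha\quad(0\le r<1).$$

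Let $T=(T_1,\dots,T_k)$ be a tuple of rows $T_i=[T_{i,1}\cdots T_{i,n_i}]$ on a Hilbert space $H$. Put $\Phi_{T_i}(X)=\sum_sT_{i,s}XT_{i,s}^*$, and $T_J=(T_i)_{i\in J}$ for $J\subset[k]$.

The *regular Λ-polyball* $\mathbf B_\Lambda(H)$ consists of the Λ-commuting tuples of row contractions with $\prod_i(\mathrm{id}-r^2\Phi_{T_i})(I)\ge0$ for $0\le r<1$. Such a tuple is *completely non-coisometric* (c.n.c.) if no $h\neq0$ satisfies
$$\Big\langle\prod_i(\mathrm{id}-\Phi_{T_i}^{p_i})(I)h,h\Big\rangle=0\quad\text{for all }p_1,\dots,p_k\ge1.$$

We use the following terms.

- $T$ is **admissible** if $S_{i,s}\mapsto T_{i,s}$ extends to a unital completely contractive homomorphism $f\mapsto f(T)$ of $\mathcal A$. Every tuple in $\mathbf B_\Lambda(H)$ is admissible [P1]. The class is larger in general: by Andô's theorem it includes all commuting pairs of contractions.
- An admissible $T$ **has a calculus** if this homomorphism has a weak-\* continuous linear extension $\Psi_T$ to $F^\infty$. Then $\Psi_T$ is a completely contractive homomorphism and $\Psi_T(f)=\text{WOT-}\lim_{r\to1}f_r(T)$ (Lemma 2.1).
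- The calculus is **strong** if it is also SOT-continuous on bounded sets. The radial limit is then a strong limit.

### Previous results

The main theorem of [P2] on functional calculus, Theorem 3.3 there, says exactly this: *every c.n.c. tuple in $\mathbf B_\Lambda(H)$ has a strong calculus.* To my knowledge it is the best available result for general $k$, $n_i$ and Λ. More is known in special cases.

- **One row.** A contraction has a calculus if and only if its unitary part is absolutely continuous [SF]. For one row of any length, Davidson–Li–Pitts [DLP] and Muhly–Solel [MS] characterized the calculus using intertwiners with the Fock representation. Clouâtre and Timko [CT] gave a description of Cole–Range type.
- **The commutative polydisc.** Briem, Davie and Øksendal [BDO] constructed a calculus for pairs of completely non-unitary contractions. Kosiek–Octavio [KO] and Eschmeier [E] described absolute continuity through representing measures and Henkin measures. I claim no novelty for the existence of a weak-\* continuous calculus in this case.
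- **Rows of length one with other relations.** Foks [F] recently extended the equivalence of absolute continuity and the Henkin property to subalgebras of quotients of $C^*(\mathbb F_n)$, with an application to $q$-commuting pairs. His general theorem assumes analogues of Henkin's theorem and Forelli's lemma.

### New results

A state $\rho$ on $\mathcal C$ is *representing* if $\rho(f)=f(0)$ on $\mathcal A$. For states, $\omega\ll\rho$ means that the support projection of $\omega$ in $\mathcal C^{**}$ lies below that of $\rho$.

A vector $x$ is *weakly wandering* for $T$ if $\langle T_\alpha x,x\rangle=0$ whenever $|\alpha|\geq1$. It is a **Harnack vector** if there is $C>0$ such that
$$\operatorname{Re}\langle a(T)x,x\rangle\le C\operatorname{Re}a(0)\qquad\text{for all }a\in\mathcal A\text{ with }\operatorname{Re}a\ge0.$$

**Theorem A.** *For an admissible tuple $T$ the following are equivalent.*

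1. *$T$ has a calculus.*
2. *The Harnack vectors are dense in $H$.*
3. *$u_m(T)\to I$ strongly whenever $u_m\in\mathcal A$, $\|u_m\|\le1$ and $u_m(0)\to1$.*
4. *For some tuple $W$ of doubly Λ-commuting row isometries, $H\oplus0$ lies in the closed span of the weakly wandering vectors of $T\oplus W$.*
5. *If $\|h\|=1$ and $\omega$ is a state on $\mathcal C$ extending $f\mapsto\langle f(T)h,h\rangle$, then $\omega\ll\rho$ for some representing state $\rho$.*

For nonempty $J\subset[k]$, let $R_J$ be the largest closed subspace on which the compression of each row $T_i$, $i\in J$, is a coisometry, and is unitary if $n_i=1$. Write $R_i=R_{\{i\}}$. Thus $R_i=0$ means that $T_i$ is c.n.c. if $n_i\ge2$, and that $T_i$ is completely non-unitary if $n_i=1$.

**Theorem B.** *An admissible tuple $T$ has a calculus if and only if, for every nonempty $J\subset[k]$, the compression of $T_J$ to $R_J$ has a calculus. In particular:*

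*(i) If $R_i=0$ for every $i$, then $T$ has a calculus.*

*(ii) If $R_i=0$ for every $i\ne j$, then $T$ has a calculus if and only if the single row $T_j$ has one.*

Let $U=(U_i)_{i\in J}$ be Λ-commuting unitaries. Call $x$ a *Bessel vector* if $\|\sum c_\nu U^\nu x\|^2\le C\sum|c_\nu|^2$ for all finite sums over $\nu\in\mathbb Z^J$. Say that $U$ is *of Lebesgue type* if its Bessel vectors are dense. For commuting unitaries this means that the joint spectral measure is absolutely continuous with respect to Haar measure on $\mathbb T^J$.

**Theorem C.** *Let $T\in\mathbf B_\Lambda(H)$.*

*(a) Suppose that deleting the row $T_j$ leaves a c.n.c. tuple (this is no condition when $k=1$). Then $T$ has a strong calculus if and only if $T_j$ has a calculus.*

*(b) Suppose that all $n_i=1$. Then $T$ has a strong calculus if and only if $T_J|_{R_J}$ is of Lebesgue type for every nonempty $J$.*

*(c) If $k\le2$, or if all $n_i=1$, the calculi obtained in Theorem B(i) and (ii) are strong.*

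Every subtuple of a c.n.c. tuple is c.n.c. (§6.1), so B(i) and C(a) together contain Popescu's theorem. Section 7 shows that the improvement is strict for all $k$, $n_i$ and Λ. It also shows that B(ii) fails with two exceptional rows.

When $k\ge2$ and some $n_i\ge2$, the characterization of the calculus is complete, but for the *strong* calculus I prove only (a) and (c). The model theory of [P2] is not treated here.

## 2. Preliminaries

We quote three facts.

**(F1)** [P2, Theorems 2.1 and 2.3] If $f\in F^\infty$, then $f_r\in\mathcal A$, $\|f_r\|\le\|f\|$, and $f_r\to f$ strongly.

**(F2)** [P1] Every tuple of doubly Λ-commuting row isometries defines a \*-representation of $\mathcal C$. Every $T\in\mathbf B_\Lambda(H)$ has a *minimal dilation*: such a tuple $V$ on $K\supset H$ with $V_{i,s}^*|_H=T_{i,s}^*$ and $K=\bigvee_\alpha V_\alpha H$.

**(F3)** (Arveson and Sarason; see [Pa].) If $T$ is admissible, there is a unital \*-representation $\sigma$ of $\mathcal C$ on $K\supset H$ with $f(T)=P_H\sigma(f)|_H$ for $f\in\mathcal A$. Restricting $\sigma(S)$ to the invariant subspace generated by $H$ gives an admissible tuple of row isometries for which $H$ is co-invariant.

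Let $\mathcal A_J$ be the closed unital algebra generated by $S_J$. Let $\mathbb W_J\subset\mathbb W$ consist of the words using only the rows in $J$. The tuple $S_J$ is a multiple of the standard tuple for the data indexed by $J$, so all our results apply to subtuples.

Multiplying the generators $S_{i,s}$ by unimodular scalars is implemented by a diagonal unitary. We call the resulting maps *gauge automorphisms*. If $i\notin J$, then
$$fS_{i,s}=S_{i,s}\gamma(f)\qquad(f\in\mathcal A_J)\tag{2.1}$$
for a gauge automorphism $\gamma$. If $n_i=1$, this holds on all of $\mathcal A$.

Averaging over rotations of row $i$ shows that the map $E_{i,l}$ extracting the part of degree $l$ in row $i$ is contractive on $\mathcal A$. For $f\in\mathcal A_J$ and $i\in J$ we have
$$f=E_{i,0}f+\sum_sS_{i,s}f^{(s)},\qquad E_{i,0}f\in\mathcal A_{J\setminus i},\qquad f^{(s)}:=S_{i,s}^*(f-E_{i,0}f)\in\mathcal A_J.\tag{2.2}$$
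This is clear for monomials and follows in general by continuity.

Call a bounded sequence *weakly null* if each of its Fourier coefficients tends to $0$, and *strongly null* if $\|f_m\|_2\to0$. The matrix entries of $f\in F^\infty$ are zero or unimodular multiples of its coefficients, and $\|fS_\beta\Omega\|=\|f\|_2$. Hence on bounded subsets of $F^\infty$ the weak-\* topology is that of coefficientwise convergence, and the strong topology is that of $\|\cdot\|_2$.

**Lemma 2.1.** *An admissible $T$ has a calculus if and only if $f_m(T)\to0$ in WOT for every weakly null sequence in $\mathcal A$. It has a strong calculus if and only if $f_m(T)\to0$ in SOT for every strongly null sequence in $\mathcal A$. A calculus is a completely contractive homomorphism, given by $\Psi_T(f)=\lim_{r\to1}f_r(T)$ in WOT, and in SOT if it is strong.*

*Proof.* Necessity is clear. Assume the first condition. For $f\in F^\infty$ and $r_m,r_m'\to1$, the sequence $f_{r_m}-f_{r'_m}$ is weakly null. So $\Psi_T(f)=\text{WOT-}\lim f_r(T)$ exists and defines a contractive linear extension.

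Let $(g_m)$ be weakly null in $F^\infty$ and let $x,y\in H$. Choose $r_m$ with
$$|\langle(\Psi_T(g_m)-(g_m)_{r_m}(T))x,y\rangle|<1/m.$$
The sequence $(g_m)_{r_m}$ is weakly null in $\mathcal A$, so $\langle\Psi_T(g_m)x,y\rangle\to0$. Thus $\Psi_T$ is WOT-continuous on bounded sets. Under the second condition, the same argument gives a strong limit and SOT-continuity on bounded sets.

In either case, let $\psi$ be a normal functional on $B(H)$. The intersection of $\ker(\psi\circ\Psi_T)$ with the unit ball is convex and strongly closed, hence weak-\* closed. By the Krein–Šmulian theorem, $\Psi_T$ is weak-\* continuous.

Multiplicativity follows from separate weak-\* continuity of multiplication. Complete contractivity follows because $f\mapsto f_r$ is a Poisson average of gauge automorphisms. ∎

## 3. Harnack vectors for a general operator algebra

In this section $\mathcal A$ is any closed unital subalgebra of a unital C\*-algebra $\mathcal C$, $\chi$ is a character of $\mathcal A$, and $\pi:\mathcal A\to B(H)$ is a unital contractive homomorphism. Harnack vectors and representing states are defined as before, with $\chi(a)$ in place of $a(0)$.

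The Harnack condition is a vector version of the Harnack domination of Suciu and Foiaş. The use of elements of positive real part follows the classical lemmas of Hoffman–Wermer and Forelli. The minimax step is in the spirit of Nikishin–Maurey factorization.

Call $(u_m)\subset\mathcal A$ *peaking* if $\|u_m\|\le1$ and $\chi(u_m)\to1$. Define the closed subspace
$$H_a=\{h\in H:\ \pi(u_m)h\to h\text{ for every peaking sequence}\}.$$
Every contraction $X$ satisfies $\|Xh-h\|^2\le2\operatorname{Re}\langle h-Xh,h\rangle$. Therefore
$$\pi(u_m)h\to h\iff\langle\pi(u_m)h,h\rangle\to\|h\|^2\iff\pi(u_m)^*h\to h.\tag{3.1}$$

**Lemma 3.1.** *Let $\mathcal B\subset B(H)$ be a nonempty convex set of operators with positive real part. Let $h\in H$ and $\varepsilon,\delta>0$, and suppose that $\|(1+\varepsilon b)^{-1}h-h\|\le\delta$ for all $b\in\mathcal B$. Then there is $x$ with $\|x-h\|\le\delta$ and $\operatorname{Re}\langle bx,x\rangle\le\|h\|^2/\varepsilon$ for all $b\in\mathcal B$.*

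*Proof.* The vector $x_b=(1+\varepsilon b)^{-1}h$ has norm at most $\|h\|$, so
$$\varepsilon\operatorname{Re}\langle bx_b,x_b\rangle=\operatorname{Re}\langle h-x_b,x_b\rangle\le\|h\|^2.$$
The function $\operatorname{Re}\langle bx,x\rangle$ is affine in $b$. It is convex and weakly lower semicontinuous in $x$ on the weakly compact ball $\|x-h\|\le\delta$. Ky Fan's minimax theorem gives $\min_x\sup_b=\sup_b\min_x\le\|h\|^2/\varepsilon$. ∎

**Proposition 3.2.** *(a) $H_a$ is the closure of the set of Harnack vectors.*

*(b) Let $x$ be a Harnack vector and let $\omega$ be a positive functional on $\mathcal C$ extending $\langle\pi(\cdot)x,x\rangle$. Then $\omega\le C\rho$ for some $C>0$ and some representing state $\rho$.*

*Proof.* By Hahn–Banach, $\chi$ and all the functionals $\langle\pi(\cdot)x,x\rangle$ have positive extensions to $\mathcal C$. In particular, $\operatorname{Re}a\ge0$ implies $\operatorname{Re}\chi(a)\geq0$ and $\operatorname{Re}\pi(a)\ge0$.

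(a) Applying the Harnack inequality to $1-u_m$ shows that Harnack vectors lie in $H_a$.

Conversely, let $h\in H_a$ and $\delta>0$. There is $\varepsilon>0$ such that $\|\pi(u)h-h\|\le\delta$ whenever $\|u\|\le1$ and $|1-\chi(u)|\le\varepsilon$. If $\operatorname{Re}a\ge0$ and $\chi(a)=1$, then
$$u=(1+\varepsilon a)^{-1}=\int_0^\infty e^{-t}e^{-t\varepsilon a}\,dt$$
is a contraction in $\mathcal A$ with $\chi(u)=(1+\varepsilon)^{-1}$. Lemma 3.1 therefore gives $x$ and $C$ with $\|x-h\|\le\delta$ and $\operatorname{Re}\langle\pi(a)x,x\rangle\le C$ for all such $a$.

For general $a$ with $\operatorname{Re}a\ge0$, apply this bound to $(a-i\operatorname{Im}\chi(a)+t)/(\operatorname{Re}\chi(a)+t)$ and let $t\downarrow0$. This shows that $x$ is a Harnack vector.

(b) Let $C$ be a Harnack constant for $x$ and let $\rho_0$ be any representing state. The functional $C\rho_0-\omega$ is positive on the operator system $\mathcal A+\mathcal A^*$. By Krein's theorem its restriction has a positive extension $\nu$ to $\mathcal C$. Take $\rho=(\omega+\nu)/C$. ∎

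**Corollary 3.3.** *A state $\omega$ on $\mathcal C$ satisfies $\omega(u_m)\to1$ for all peaking sequences if and only if $\omega\ll\rho$ for some representing state $\rho$.*

*Proof.* Assume the first condition. By (3.1) and Proposition 3.2, the GNS vector of $\omega$ is a limit of vectors whose positive functionals satisfy $\omega_j\le C_j\rho_j$, with $\rho_j$ representing. Put $\rho=\sum_{j\ge1}2^{-j}\rho_j$. Each $\omega_j$ vanishes on the complement of the support of $\rho$, and so does their norm limit $\omega$.

Conversely, let $\omega\ll\rho$. Every weak-\* cluster point $b\in\mathcal C^{**}$ of $1-\operatorname{Re}u_m$ is positive and satisfies $\rho(b)=0$. Hence $\omega(b)=0$, and it follows that $\omega(u_m)\to1$. ∎

The next lemma is an Alaoglu–Birkhoff ergodic argument. A subspace is *semi-invariant* if it is the orthogonal difference of two nested invariant subspaces.

**Lemma 3.4.** *Let $L$ be semi-invariant for $\pi$, and define $L_a$ using the compression of $\pi$ to $L$. Then $L_a=L\cap H_a$ and $L\ominus L_a=L\cap H_a^\perp$.*

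*Proof.* The first equality follows from (3.1). Let $P$ be the projection onto $H_a$. For the second equality it suffices to show that $P$ lies in the WOT closure of $\pi(\mathcal A)$. Indeed, $P$ is self-adjoint, so it then commutes with the projection onto every invariant subspace.

Let $G_\delta$ be the WOT closure of $\{\pi(u):\|u\|\le1,\ |1-\chi(u)|\le\delta\}$. Then $G_\delta G_\delta\subset G_{2\delta}$. So $G=\bigcap_{\delta>0}G_\delta$ is a WOT-compact convex semigroup of contractions containing $I$.

Every $g\in G$ fixes $H_a$ pointwise. Conversely, a vector fixed by $G$ lies in $H_a$, since $G$ contains all WOT cluster points of $\pi(u_m)$ for peaking $(u_m)$. A contraction and its adjoint have the same fixed vectors, so $Pg=P$ for $g\in G$.

Given $h_1,\dots,h_n$, consider the closed convex set $\{(gh_1,\dots,gh_n):g\in G\}$. Its unique element of least norm is fixed by $G$, and therefore equals $(Ph_1,\dots,Ph_n)$. Hence $P\in G$. ∎

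## 4. Proof of Theorem A

We return to the polyball algebra, with $\chi(f)=f(0)$. The next lemma is the analogue of Henkin's theorem.

**Lemma 4.1.** *Let $\xi$ be weakly wandering for a tuple $V$ of doubly Λ-commuting row isometries. Then $f_m(V)\xi\to0$ weakly for every weakly null sequence in $\mathcal A$.*

*Proof.* We prove the claim for sequences in $\mathcal A_J$, by induction on $|J|$. The case $J=\emptyset$ is trivial.

The bounded sequence $f_m(V)\xi$ lies in the closed span of the vectors $V_\beta\xi$, $\beta\in\mathbb W_J$. It therefore suffices to show that $\langle f_m(V)\xi,V_\beta\xi\rangle\to0$. We do this for all weakly null sequences in $\mathcal A_J$ at once, by a second induction on $|\beta|$.

If $|\beta|=0$, the inner product equals $f_m(0)\|\xi\|^2$, which tends to $0$. Otherwise $V_\beta=V_{i,s}V_{\beta'}$ with $i\in J$ and $|\beta'|=|\beta|-1$. By (2.2),
$$\langle f_m(V)\xi,V_\beta\xi\rangle=\langle(E_{i,0}f_m)(V)\xi,V_\beta\xi\rangle+\langle f_m^{(s)}(V)\xi,V_{\beta'}\xi\rangle.$$
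The sequence $E_{i,0}f_m$ is weakly null in $\mathcal A_{J\setminus i}$, and $f_m^{(s)}$ is weakly null in $\mathcal A_J$. The two terms tend to $0$ by the first and second induction hypotheses respectively. ∎

**Proposition 4.2.** *For admissible $T$, a vector $h$ lies in $H_a$ if and only if $f_m(T)h\to0$ weakly for every weakly null sequence in $\mathcal A$.*

*Proof.* If $(u_m)$ is peaking, then $\|1-u_m\|_2^2\le2\operatorname{Re}(1-u_m(0))\to0$. So $1-u_m$ is weakly null, and (3.1) gives the "if" part.

For the converse, by Proposition 3.2(a) it suffices to treat a Harnack vector $x$. Take $\sigma$ as in (F3), and put $V=\sigma(S)$ and $\omega=\langle\sigma(\cdot)x,x\rangle$. Proposition 3.2(b) gives $\omega\le C\rho$.

Let $W$ and $\eta$ be the tuple and the cyclic vector in the GNS representation of $C\rho-\omega$. Then
$$x\oplus\eta\ \text{ and }\ x\oplus(-\eta)\ \text{ are weakly wandering for }V\oplus W\text{ and for }T\oplus W.\tag{4.1}$$
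By Lemma 4.1, $f_m(T)x=P_Hf_m(V)x\to0$ weakly. ∎

*Proof of Theorem A.* Condition (3) says that $H_a=H$. It is equivalent to (1) by Lemma 2.1 and Proposition 4.2, to (2) by Proposition 3.2(a), and to (5) by Corollary 3.3 and (3.1).

If (2) holds, take the direct sum of the tuples $W$ in (4.1) over all Harnack vectors $x$. This gives (4). Finally, weakly wandering vectors are Harnack vectors, so (4) implies (3). ∎

## 5. Proof of Theorem B

We first check that $R_J$ exists. The compression of a row contraction $T_i$ to a subspace $L$ is a coisometry exactly when $L$ is invariant under all $T_{i,s}^*$ and lies in $\ker(I-\Phi_{T_i}(I))$. If $n_i=1$, the compression is unitary exactly when $L$ reduces $T_i$ to a unitary. These properties pass to closed spans. So $R_J$ exists and is co-invariant for $T_J$. Also $R_J\subset R_i$ for $i\in J$.

Write $H_a(J)$ for the space $H_a$ of the subtuple $T_J$. Then $H_a(\emptyset)=H$, and $H_a(J)$ decreases as $J$ increases.

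**Lemma 5.1.** *For admissible $T$, the space $H_a(J)$ is invariant under every $T_{i,s}$. It reduces $T_{i,s}$ if $i\notin J$.*

*Proof.* For $i\in J$, use Proposition 4.2 and the fact that $f_mS_{i,s}$ is weakly null whenever $f_m$ is.

Let $i\notin J$ and $h\in H_a(J)$, and let $(u_m)$ be peaking in $\mathcal A_J$. Gauge automorphisms preserve peaking sequences. By (2.1) and (3.1),
$$u_m(T)T_{i,s}h=T_{i,s}\,\gamma(u_m)(T)h\to T_{i,s}h,\qquad u_m(T)^*T_{i,s}^*h=T_{i,s}^*\,\gamma^{-1}(u_m)(T)^*h\to T_{i,s}^*h.$$
So both $T_{i,s}h$ and $T_{i,s}^*h$ lie in $H_a(J)$. ∎

**Proposition 5.2.** *For admissible $T$,*
$$H\ominus H_a=\bigvee_{\emptyset\ne J\subset[k]}\big(R_J\ominus(R_J)_a\big),$$
*where $(R_J)_a$ refers to the compression of $T_J$ to $R_J$.*

*Proof.* By Lemma 3.4, $R_J\ominus(R_J)_a=R_J\cap H_a(J)^\perp$. This gives the inclusion $\supset$. For the other inclusion, put
$$L_J=\Big(\bigcap_{i\in J}H_a(J\setminus i)\Big)\ominus H_a(J).$$
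Then $H_a(J)^\perp=L_J\oplus\bigvee_{i\in J}H_a(J\setminus i)^\perp$. By induction, $H_a^\perp=\bigvee_JL_J$. It remains to prove that $L_J\subset R_J$.

The space $L=L_J$ is semi-invariant by Lemma 5.1. Let $X$ be the compression of $T_J$ to $L$, and fix $i\in J$. Lemma 3.4 gives $L_a(J)=0$ and $L_a(J\setminus i)=L$.

By (F3) there is an admissible tuple $V=(V_l)_{l\in J}$ of row isometries on some $M\supset L$ with $V_{l,s}^*|_L=X_{l,s}^*$. Lemma 3.4 now gives
$$L\perp M_a(J),\qquad L\subset M_a(J\setminus i).$$

Let $h\in L$ and put $\xi=(I-\sum_sV_{i,s}V_{i,s}^*)h$. Then $V_{i,s}^*\xi=0$ for all $s$, and $\xi\in M_a(J\setminus i)$ by Lemma 5.1. If $(u_m)$ is peaking in $\mathcal A_J$, then $(E_{i,0}u_m)$ is peaking in $\mathcal A_{J\setminus i}$. By (2.2),
$$\langle u_m(V)\xi,\xi\rangle=\langle(E_{i,0}u_m)(V)\xi,\xi\rangle\to\|\xi\|^2.$$
Thus $\xi\in M_a(J)$, and so $\|\xi\|^2=\langle\xi,h\rangle=0$. It follows that
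$$\sum_s\|X_{i,s}^*h\|^2=\sum_s\|V_{i,s}^*h\|^2=\|h\|^2.$$
Hence $X_i$ is a coisometry.

Suppose also that $n_i=1$ and $X_ih=0$. In any monomial containing $S_i$, that letter can be moved to the right end. Therefore $u_m(X)h=(E_{i,0}u_m)(X)h\to h$, which gives $h\in L_a(J)=0$. So $X_i$ is an injective coisometry, that is, a unitary. We have shown that $L\subset R_J$. ∎

The first assertion of Theorem B follows from Proposition 5.2 and Theorem A. Assertions (i) and (ii) follow because $R_J\subset R_i$ for $i\in J$, and because a calculus passes to subtuples and to compressions to semi-invariant subspaces. ∎

## 6. Proof of Theorem C

Call $h$ a *strong vector* for $T$ if $f_m(T)h\to0$ for every strongly null sequence in $\mathcal A$. The strong vectors form a closed subspace. It is invariant because $\|fS_{i,s}\|_2=\|f\|_2$. By Lemma 2.1, $T$ has a strong calculus exactly when every vector is strong.

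Throughout this section, $V$ on $K$ is the minimal dilation from (F2). Since $P_Hf(V)=f(T)P_H$, the projection $P_H$ maps strong vectors for $V$ to strong vectors for $T$.

### 6.1. Part (a)

For $B\subset[k]$, put $D_B=\prod_{i\in B}(I-\Phi_{V_i}(I))$. By double Λ-commutation, each projection $\Phi_{V_i}^p(I)$ commutes with $V_{l,s}$ for $l\ne i$. Telescoping gives
$$\prod_{i\in B}(\mathrm{id}-\Phi_{V_i}^{p_i})(I)=\prod_{i\in B}(I-\Phi_{V_i}^{p_i}(I))=\sum_{\beta\in\mathbb W_B,\ |\beta_i|<p_i\ (i\in B)}V_\beta D_BV_\beta^*.\tag{6.1}$$
This operator is a projection, so the spaces $V_\beta D_BK$ are mutually orthogonal. Let $K_B$ be their direct sum over $\beta\in\mathbb W_B$.

Compressing (6.1) to $H$ gives the corresponding expression for $T$. Therefore
$$T_B\text{ is c.n.c.}\iff H\cap K_B^\perp=0\iff P_HK_B\text{ is dense in }H.\tag{6.2}$$
By (6.1), $K_{[k]}\subset K_B$. So subtuples of c.n.c. tuples are c.n.c., as stated in the introduction.

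Necessity in (a) is clear. Sufficiency follows from (6.2) and the next claim.

**Claim.** *If $T_j$ has a calculus and $B=[k]\setminus j$, then every vector of $K_B$ is strong for $V$.*

The space $K_a(\{j\})$ contains $H$ by Lemma 3.4, and it is invariant by Lemma 5.1. By minimality it equals $K$. So the Harnack vectors of the row $V_j$ are dense in $K$. Let $x$ be one of them.

Let $g$ be a polynomial in $S_j$. The relations $S_{j,s}^*S_{j,t}=\delta_{st}I$ show that $g^*g=\operatorname{Re}a$ for a polynomial $a$ in $S_j$. Evaluating at the vacuum gives $\operatorname{Re}a(0)=\|g\|_2^2$. Hence
$$\|g(V)x\|^2\le C\|g\|_2^2.$$
Write an arbitrary polynomial as $f=\sum_{\beta\in\mathbb W_B}S_\beta g_\beta$, with each $g_\beta$ a polynomial in $S_j$. Since $D_B$ commutes with $V_j$, orthogonality gives
$$\|f(V)D_Bx\|^2=\sum_\beta\|D_Bg_\beta(V)x\|^2\le C\|f\|_2^2.$$
So $D_Bx$ is strong. The strong vectors form a closed invariant subspace, which therefore contains $K_B$. ∎

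### 6.2. Part (b)

Now all $n_i=1$, and we write $T_i$ for $T_{i,1}$.

**Lemma 6.1.** *For Λ-commuting unitaries $U$, the space of strong vectors is the closure of the set of Bessel vectors.*

*Proof.* Bessel vectors are clearly strong. For the converse, let $\mathcal T$ be the universal C\*-algebra of Λ-commuting unitaries $w_1,\dots,w_k$. Let $\tau$ be its canonical trace, for which the monomials $w^\nu$ are orthonormal. The tuple $S$ is unitarily equivalent to the restriction of the GNS representation of $\tau$ to the span of the $w^\nu$ with $\nu\ge0$. So $\|p(S)\|\le\|p(w)\|$ for every polynomial $p$.

If $y$ is a Laurent polynomial and $N$ is large, then $(w_1\cdots w_k)^Ny=p(w)$ for a polynomial $p$. We have
$$\|p(S)\|\le\|y\|,\qquad\|p(S)\|_2^2=\tau(y^*y),\qquad\|p(U)h\|=\|y(U)h\|.$$
Let $h$ be strong and $\delta>0$. By these relations and density, there is $\varepsilon>0$ such that $\|y(U)h\|\le\delta$ for all $y\in\mathcal T$ with $\|y\|\le1$ and $\tau(y^*y)\le\varepsilon$.

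If $b\ge0$ and $\tau(b)\le1$, this applies to $y=1-(1+\varepsilon b)^{-1}$, because $y^2\le y\le\varepsilon b$. Lemma 3.1 gives $x$ with $\|x-h\|\le\delta$ and $\langle b(U)x,x\rangle\le C\tau(b)$ for all $b\ge0$. Thus $x$ is a Bessel vector. ∎

Necessity in (b) follows from Lemma 6.1, since $R_J$ reduces $T_J$.

We prove sufficiency by induction on $k$, the case $k=0$ being trivial. Subtuples of $T$ lie in the corresponding regular polyballs, as one sees by compressing $\prod_{i\in B}(I-r^2V_iV_i^*)$ to $H$. They also inherit the hypothesis. So we may assume that every proper subtuple has a strong calculus.

**A unitary extension.** Let $Z$ on $\widehat K=\overline{\bigcup_NZ^{-N}K}$ be the minimal unitary extension of $V_1\cdots V_k$. On $K$ we have $ZV_i=\mu_iV_iZ$, where $|\mu_i|=1$ and $\prod_i\mu_i=1$. The formula
$$W_iZ^{-N}\xi=\mu_i^NZ^{-N}V_i\xi\qquad(\xi\in K)$$
consistently defines Λ-commuting isometries that extend the $V_i$. Their product is $Z$, so they are unitary.

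Let $P$ be the projection onto the orthogonal complement of the increasing union $\bigcup_NZ^{-N}(K\ominus H)$. Its range is the analogue of the \*-residual part in [SF]. The union is invariant under every $W_i$ and under $Z^{-1}$, hence under every $W_i^{-1}$. So $P$ commutes with $W$.

Let $\Pi_J$ be the projection onto the closure of the Bessel vectors of $W_J$, and put $\Pi=\Pi_{[k]}$. These Bessel vectors form a linear space. It is invariant under all $W_i^{\pm1}$ and under all operators commuting with $W_J$. Hence $\Pi_J$ commutes with $W$, and with every projection that commutes with $W_J$.

**Step 1: $P\le\Pi_B$ for $B=[k]\setminus i$.** For $h\in H$ and $f\in\mathcal A_B$ we have $f(W)h-f(T)h\in K\ominus H$. Thus $f(W)Ph=Pf(T)h$. By the induction hypothesis $Ph$ is strong for $W_B$, so $Ph\in\operatorname{ran}\Pi_B$ by Lemma 6.1. The spaces $Z^{-N}PH$ span $\operatorname{ran}P$, which proves the step.

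**Step 2: $P\le\Pi$.** Put $Q=P(I-\Pi)$, a projection commuting with $W$. Fix $i$, and put $B=[k]\setminus i$ and $Z_B=\prod_{l\in B}W_l$.

By double Λ-commutation, $\mathcal D_i=K\ominus V_iK$ is invariant under $V_B$. Hence $\mathcal E_i=\overline{\bigcup_NZ_B^{-N}\mathcal D_i}$ reduces $W_B$. The spaces $W_i^l\mathcal D_i$, $l\in\mathbb Z$, are mutually orthogonal, and therefore so are the spaces $W_i^l\mathcal E_i$.

It follows that a Bessel vector of $W_B$ lying in $\mathcal E_i$ is a Bessel vector of $W$. Such vectors are dense in $\Pi_B\mathcal E_i$, because the projection onto $\mathcal E_i$ preserves the Bessel vectors of $W_B$. So $\Pi_B\mathcal E_i\subset\operatorname{ran}\Pi$. By Step 1,
$$Q\mathcal D_i=Q\Pi_B\mathcal D_i=0.$$
Now
$$K\ominus ZK=\bigoplus_iV_1\cdots V_{i-1}\mathcal D_i,\qquad\widehat K\ominus K=\bigoplus_{l\ge1}Z^{-l}(K\ominus ZK).$$
Thus $Q$ vanishes on $\widehat K\ominus K$. It also vanishes on $K\ominus H$, because $P$ does. So $\operatorname{ran}Q$ is a subspace of $H$ that reduces $W$, and therefore $\operatorname{ran}Q\subset R_{[k]}$.

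For $h\in R_{[k]}$ we have $\|P_HW_ih\|=\|T_ih\|=\|h\|$, so $W_ih=T_ih$. The hypothesis now gives $R_{[k]}\subset\operatorname{ran}\Pi$. Hence $Q=0$.

**Step 3: every $h\in H$ is strong.** Let $(f_m)$ be strongly null with $\|f_m\|\le1$, and let $\delta>0$. Choose $N\geq1$ and $\eta\in Z^{-N}(K\ominus H)$ with $\|h-Ph-\eta\|\le\delta$.

The de la Vallée Poussin operators
$$F_i=\sum_{0\le l<2N}\min(1,2-l/N)\,E_{i,l}$$
have norm at most $3$ on $\mathcal A$. Put $g_m=\prod_i(\mathrm{id}-F_i)f_m$. This sequence is strongly null and $\|g_m\|\le4^k$. Every monomial of $g_m$ is divisible by $(S_1\cdots S_k)^N$, so $g_m(W)\eta\in K\ominus H$. Hence
$$\|g_m(T)h\|=\|P_Hg_m(W)h\|\le\|g_m(W)Ph\|+4^k\delta.$$
The first term on the right tends to $0$ by Step 2.

The remainder is
$$f_m-g_m=\sum_iF_i\prod_{j<i}(\mathrm{id}-F_j)f_m.$$
It is a sum of $2Nk$ terms of the form $S_i^lq_m$, with $(q_m)$ strongly null in $\mathcal A_{[k]\setminus i}$. By the induction hypothesis, $(f_m-g_m)(T)h\to0$. Thus $\limsup\|f_m(T)h\|\le4^k\delta$, and $\delta$ was arbitrary. ∎

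### 6.3. Part (c)

Assume that $R_i=0$ for $i\ne j$ and that $T_j$ has a calculus. This includes the situation of B(i). By (a) with $k=1$, the calculus of $T_j$ is strong.

If all $n_i=1$, then $R_J=0$ unless $J=\{j\}$, and $T_j|_{R_j}$ is of Lebesgue type by Lemma 6.1. So (b) applies.

Now let $k=2$, and say $j=2$. If $n_1\ge2$, then $T_1$ is c.n.c. and (a) applies. If $n_1=1$, put
$$H^c=H\cap K_{\{1\}}^\perp=\{h:\ \|T_1^{*p}h\|=\|h\|\text{ for all }p\}.$$
By the Claim, every vector of $H\ominus H^c$ is strong. The isometry $T_1^*|_{H^c}$ is a unilateral shift, because $R_1=0$. So the vectors $h\in H^c$ with $T_1^Nh\in H\ominus H^c$ for some $N$ are dense in $H^c$.

Take such an $h$ and a strongly null sequence $(f_m)$. Write
$$f_m=\sum_{l<N}S_1^lq_{m,l}+g_mS_1^N.$$
Each $(q_{m,l})_m$ is strongly null in $\mathcal A_{\{2\}}$. By (2.1), $\|g_m\|=\|g_mS_1^N\|\le(N+1)\|f_m\|$, so $(g_m)$ is strongly null too. Since $T_1^Nh$ is strong, $f_m(T)h\to0$. ∎

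## 7. Strictness and sharpness

**Example 7.1 (the improvement is always strict).** Let $k$, $n_i$ and Λ be arbitrary. Let $T_{k,1}$ be the backward shift and let all other entries of $T$ be zero. Then $T\in\mathbf B_\Lambda(\ell^2)$, and $T$ is not c.n.c. The basis vectors are weakly wandering, so $T_k$ has a calculus. By Theorem C(a), $T$ has a strong calculus.

In the remaining examples all twists equal $1$.

**Example 7.2 (c.n.c. rows with zero Berezin kernel).** Put $w(a,b)=2^{-a}+2^{-b}$. On $\ell^2(\mathbb Z_+^2)$ define commuting contractions by
$$T_i^*e_\nu=\big(w(\nu+\epsilon_i)/w(\nu)\big)^{1/2}e_{\nu+\epsilon_i},\qquad \epsilon_1=(1,0),\ \epsilon_2=(0,1).$$
Then $T^\mu T^{*\mu}$ is diagonal with entries $w(\nu+\mu)/w(\nu)$. This gives
$$(\mathrm{id}-r^2\Phi_{T_1})(\mathrm{id}-r^2\Phi_{T_2})(I)=(1-r^2)(1-r^2/2)I.$$
So $T$ lies in the regular polyball and its defect at $r=1$ is zero. Popescu's Berezin kernel therefore vanishes, and his hypothesis fails at every nonzero vector.

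On the other hand, $\lim_pT_1^pT_1^{*p}$ is diagonal with entries $2^{-b}/w(a,b)<1$. So $T_1$ is c.n.c., and by symmetry so is $T_2$. By Theorem C, $T$ has a strong calculus. Padding the rows with zeros gives such examples for all $n_1,n_2$.

**Example 7.3 (Theorem B(ii) is sharp).** This example is modelled on the KMS state of the Cuntz algebra. Let $n_1=n_2=n$. Let $H$ have an orthonormal basis consisting of vectors $e_\alpha^+$ and $e_\alpha^-$, $\alpha\in\mathbb F_n^+$, with the single identification $e_\emptyset^+=e_\emptyset^-=e$. For letters $s,t$ define
$$T_{1,s}e_\alpha^+=e_{s\alpha}^+,\qquad T_{1,s}e_{\alpha t}^-=n^{-1/2}\delta_{st}e_\alpha^-.$$
Define $T_{2,s}$ in the same way with the signs interchanged.

Checking on basis vectors shows that the two rows commute and that each is a coisometry. So $T$ lies in the regular polyball. Each basis vector is weakly wandering for each row separately, so each row has a calculus.

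However, $q=n^{-1/2}\sum_sS_{1,s}S_{2,s}$ is an isometry, the sequence $(q^m)$ is weakly null, and $q(T)e=e$. Hence $T$ has no calculus. Two exceptional rows cannot be allowed in B(ii).

For $n\ge2$, neither row restricts to a row unitary on a nonzero reducing subspace. Indeed, $T_{1,s}^*T_{1,s}$ is diagonal with entries at most $1/n$ at the vectors $e_\alpha^-\neq e$. Such a subspace for $T_1$ would therefore lie in the span of the $e_\alpha^+$, where $T_1$ is a pure row isometry. So for rows of length at least two, "c.n.c." in Theorem B(i) cannot be weakened to "completely non-unitary", even if every row is assumed to have a calculus.

**Example 7.4 (a calculus need not be strong).** The sequence $f_m=((S_1+S_2)/2)^m$ is strongly null, since $\|f_m\|_2^2=4^{-m}\binom{2m}m$. Let $U$ be the bilateral or the unilateral shift. The pair $(U,U)$ is admissible and has a basis of weakly wandering vectors, so it has a calculus. But $f_m(U,U)=U^m$, so the calculus is not strong.

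The bilateral pair lies in the regular polyball, so the two notions differ there. The unilateral pair has $R_1=R_2=0$, so Theorem C(b) and (c) do not extend to all admissible tuples.

## 8. A question of Clouâtre and Timko

Let $\mathcal H$ be a regular unitarily invariant reproducing kernel Hilbert space on the unit ball of $\mathbb C^d$, for example the Drury–Arveson space. Let $\mathcal A(\mathcal H)$ be the norm closure of the polynomial multipliers.

Let $\mathscr B$ be the set of functionals on $C^*(\mathcal A(\mathcal H))$ that tend to $0$ along bounded weak-\* null nets in $\mathcal A(\mathcal H)$. For general functionals, $\varphi\ll\psi$ means $|\varphi|\ll|\psi|$. Question 1 of [CT] asks whether the following statement holds.

**Corollary 8.1.** *A functional $\varphi$ lies in $\mathscr B$ if and only if $\varphi\ll\rho$ for some state $\rho$ representing evaluation at the origin.*

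*Proof.* By [CT, Theorem C(ii)], $\varphi\ll\psi$ and $\psi\in\mathscr B$ imply $\varphi\in\mathscr B$. Representing states lie in $\mathscr B$, which gives the "if" part.

Conversely, let $0\neq\varphi\in\mathscr B$. By the same result, the state $\omega=|\varphi|/\|\varphi\|$ lies in $\mathscr B$. A peaking sequence $(u_m)$ tends to $1$ pointwise on the ball, by Montel's theorem and the maximum principle. Being bounded in multiplier norm, it tends to $1$ weak-\*. So $\omega(u_m)\to1$, and Corollary 3.3 gives $\omega\ll\rho$ for some representing state $\rho$. ∎

## References

[BDO] E. Briem, A. M. Davie, B. K. Øksendal, *A functional calculus for pairs of commuting contractions*, J. London Math. Soc. (2) 7 (1974).

[CT] R. Clouâtre, E. J. Timko, *Non-commutative measure theory: Henkin and analytic functionals on C\*-algebras*, arXiv:2105.11295.

[DLP] K. R. Davidson, J. Li, D. R. Pitts, *Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras*, arXiv:math/0406036.

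[E] J. Eschmeier, *Invariant subspaces for commuting contractions*, J. Operator Theory 45 (2001), 413–443.

[F] S. Foks, *Characterisation of absolute continuity for noncommutative tuples*, arXiv:2612.00502.

[KO] M. Kosiek, A. Octavio, *Representations of $H^\infty(\mathbb D^N)$ and absolute continuity for $N$-tuples of contractions*, Houston J. Math. 23 (1997).

[MS] P. S. Muhly, B. Solel, *Representations of Hardy algebras: absolute continuity, intertwiners and superharmonic operators*, arXiv:1006.1398.

[Pa] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[P1] G. Popescu, *Doubly Λ-commuting row isometries, universal models, and classification*, arXiv:2001.10780.

[P2] G. Popescu, *Functional calculus and multi-analytic models on regular Λ-polyballs*, arXiv:2001.11371.

[SF] B. Sz.-Nagy, C. Foiaş, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.
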